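\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mfin}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{On the Martingale Schr\"odinger Bridge beyond the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entropy minimization over the martingale couplings of two distributions on $\R^d$, assuming only that the marginals are irreducible and the value is finite. We ask whether the optimizer has Schr\"odinger potentials, and whether entropic regularization recovers martingale optimal transport in the limit. Our main result is that each of these statements holds for all such marginals if and only if $d=1$. In the plane, we construct compactly supported marginals whose bridge has no potentials, not even measurable ones. We also construct marginals with smooth densities for which every regularized problem has potentials, yet the values converge to the wrong limit. In any dimension, both failures are excluded if the set of martingale couplings is stable in the marginals.
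\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be distributions on $\R^d$. Write $\Pi(\mu,\nu)$ for their couplings and $H(\cdot|\cdot)$ for relative entropy. The static Schr\"odinger bridge problem, in the form of entropic optimal transport (EOT), is
\begin{align}\label{eq:EOT}
\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+\eps H(\pi|\mu\otimes\nu).
\end{align}
Much of its use rests on two facts which, for a bounded continuous cost~$c$, hold for arbitrary marginals. First, the optimizer has density $e^{f(x)+g(y)-c(x,y)/\eps}$ for two functions $f,g$, the Schr\"odinger potentials. Second, the value converges to the optimal transport cost as $\eps\to0$. See \cite{CDPS,Nutz}. The first fact provides the objects that Sinkhorn's algorithm computes, and the second explains why the result approximates optimal transport.

This paper is about the same two facts under a martingale constraint. Let $\cM(\mu,\nu)$ be the set of couplings $\pi=\mu(dx)\otimes\pi_x(dy)$ with $\int y\,\pi_x(dy)=x$ for $\mu$-a.e.~$x$, and let
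\begin{align}\label{eq:EMOT}
V_\eps(c)=\inf_{\pi\in\cM(\mu,\nu)}\int c\,d\pi+\eps H(\pi|\mu\otimes\nu),\qquad V_0(c)=\inf_{\pi\in\cM(\mu,\nu)}\int c\,d\pi .
\end{align}
In finance, the martingale optimal transport value $V_0(c)$ is the model-free lower price bound for an option on $d$ assets. The regularized problem is used to compute that bound~\cite{DeMarch}, and problems of the same type are used to calibrate models \cite{Guyon,HL}. The optimizer for $c=0$ is the \emph{martingale Schr\"odinger bridge}~$\pi^*$. For $d=1$, Nutz and Wiesel~\cite{NW} showed that
\begin{align}\label{eq:gibbs}
\frac{d\pi^*}{d(\mu\otimes\nu)}(x,y)=e^{f(x)+g(y)-h(x)\cdot(y-x)}
\end{align}
with integrable $f,g$. Besides a condition on the supports, they assume that
\begin{align}\label{eq:NW}
\text{some $\bar\pi\in\cM(\mu,\nu)$ satisfies both $\bar\pi\sim\mu\otimes\nu$ and $H(\bar\pi|\mu\otimes\nu)<\infty$.}
\end{align}

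Condition~\eqref{eq:NW} combines two requirements of a different nature. The existence of a martingale coupling with finite entropy says that the problem is meaningful. The existence of one that is equivalent to $\mu\otimes\nu$ is \emph{irreducibility}, the usual condition for dual attainment in martingale transport \cite{BBST,BNT}, and is clearly necessary for~\eqref{eq:gibbs}. The natural question is whether these two requirements, imposed separately, suffice for a theory like that of~\eqref{eq:EOT}. This is the regime in which Backhoff, Beiglb\"ock, Bifronte and Ley~\cite{BBBL} describe the bridge on~$\R^d$, conditionally on dual attainment. Carlier, Malamut and Sylvestre~\cite{CMS} obtained potentials and convergence as $\eps\to0$ for irreducible, compactly supported marginals under the additional condition that $\supp\mu$ lies in the interior of $\conv(\supp\nu)$.

Our main result (Theorem~\ref{thm:main}) is that the answer is positive exactly in dimension one. On the line, a finite value alone implies $V_\eps(c)\to V_0(c)$, and together with irreducibility it implies \eqref{eq:NW} and~\eqref{eq:gibbs}, with measurable potentials. This is a case of a result valid in all dimensions (Theorem~\ref{thm:stable}): the same conclusions hold whenever $\cM(\mu,\nu)$ is stable under perturbations of the marginals. In the plane, both conclusions fail.
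\begin{itemize}
\item There is an irreducible pair with compact supports and finite value whose bridge vanishes on a set of positive $\mu\otimes\nu$-measure (Theorem~\ref{thm:nopot}). Thus~\eqref{eq:gibbs} is false, and no relaxation of integrability can restore it. The support condition of~\cite{CMS} is violated at no more than three points, none of which carries mass.
\item There is a pair with smooth densities that satisfies even~\eqref{eq:NW}, and a smooth cost, such that $\lim_{\eps\to0}V_\eps(c)>V_0(c)$ (Theorem~\ref{thm:gap}). Every regularized problem has a unique solution given by potentials, but none of the cluster points of these solutions is an optimal martingale transport. In the language of the calculus of variations, there is a Lavrentiev gap.
\end{itemize}
The same construction settles, for $d\ge2$, a further point raised in~\cite{NW}, namely whether the form~\eqref{eq:gibbs} implies optimality without integrability, as its analogue does in EOT. Already when $\nu$ is the standard Gaussian, there can be a continuum of martingale couplings of that form, all with finite entropy (Theorem~\ref{thm:many}).

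The counterexamples combine two effects. The first is that for a convex function $\psi$ which is not $\nu$-integrable, the averaged Jensen gap $\int(\int\psi\,d\pi_x-\psi(x))\,\mu(dx)$ may depend on $\pi\in\cM(\mu,\nu)$. This cannot happen on the line~\cite{BNT}. The closest earlier work here is by Beiglb\"ock, Hasenbichler and Pammer~\cite{BHP}, who use an effect of this kind to construct Bass martingales in $d\geq2$ that are not stretched Brownian motions; Theorem~\ref{thm:many} is an entropic counterpart of their result. By itself, this effect obstructs neither the existence of potentials nor convergence. The second effect, which is our main new ingredient, is that near a corner of the support, the martingale constraint can make an arbitrarily small change of a coupling arbitrarily expensive in entropy. We arrange infinitely many corners so that any increase of the Jensen gap forces such a change at all but finitely many of them. Remark~\ref{rk:idea} gives more detail.

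Turning to the remaining literature, convergence of Sinkhorn-type algorithms for~\eqref{eq:EMOT} is established in \cite{BLS,CCRW,KRW} under compactness and nondegeneracy conditions, and \cite{CXZ} studies a scheme in which the marginal constraints are relaxed. The introduction of~\cite{BBBL} reports forthcoming work on dual maximizers for irreducible marginals. We have not seen that work; by Theorem~\ref{thm:nopot}, such a result must involve either a further hypothesis or a notion of maximizer that does not entail~\eqref{eq:gibbs} for the bridge. Stability of martingale transport holds on the line \cite{BP,BJMP,Wiesel} and fails in general for $d\ge2$~\cite{BJ}; see~\cite{MW} for continuity results in higher dimensions. Finally, the optimizers of~\eqref{eq:EOT} need not converge as $\eps\to0$~\cite{Gwozdz}. That is a different phenomenon, since all their cluster points are optimal.

Section~\ref{se:main} states the results and Section~\ref{se:proofs} contains the proofs. Section~\ref{se:closing} records a consequence for stability and two questions that we leave open.

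\section{Main Results}\label{se:main}

Throughout, $\mu,\nu$ are probability measures on $\R^d$ with finite first moments and in convex order, so that $\cM(\mu,\nu)\neq\emptyset$ by Strassen's theorem~\cite{Strassen}. We abbreviate $H(\pi):=H(\pi|\mu\otimes\nu)$ and set
\[
\Mfin(\mu,\nu)=\{\pi\in\cM(\mu,\nu):\,H(\pi)<\infty\}.
\]
The pair $(\mu,\nu)$ is \emph{irreducible} if some $\pi\in\cM(\mu,\nu)$ is equivalent to $\mu\otimes\nu$.

\begin{assumption}\label{ass:fin}
The value is finite; that is, $\Mfin(\mu,\nu)\ne\emptyset$.
\end{assumption}

Under this assumption, $V_\eps(c)$ has a unique optimizer for every $\eps>0$ and every bounded Borel cost~$c$; see Lemma~\ref{lem:gibbs}. We say that a coupling \emph{has potentials} if its density is of the form~\eqref{eq:gibbs} for some Borel functions $f,g:\R^d\to\R$ and $h:\R^d\to\R^d$. For the optimizer of $V_\eps(c)$, the term $-c/\eps$ is added to the exponent. No integrability is required.

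\begin{theorem}[Dichotomy]\label{thm:main}
For $d\geq1$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every irreducible pair on $\R^d$ satisfying Assumption~\ref{ass:fin}, the martingale Schr\"odinger bridge has potentials.
\item For every irreducible pair on $\R^d$ satisfying Assumption~\ref{ass:fin} and every $c\in C_b(\R^d\times\R^d)$, we have $\lim_{\eps\to0}V_\eps(c)=V_0(c)$.
\item $d=1$.
\end{enumerate}
\end{theorem}

This summarizes the next three theorems. Call $(\mu,\nu)$ \emph{stable} if, whenever pairs $(\mu_n,\nu_n)$ in convex order converge to $(\mu,\nu)$ in the Wasserstein distance $W_1$, every $\pi\in\cM(\mu,\nu)$ is the weak limit of some $\pi_n\in\cM(\mu_n,\nu_n)$. By a result of Beiglb\"ock, Jourdain, Margheriti and Pammer \cite[Theorem~2.6]{BJMP}, every pair on the real line is stable.

\begin{theorem}[Stable marginals]\label{thm:stable}
Let $(\mu,\nu)$ be stable and satisfy Assumption~\ref{ass:fin}. Then $\Mfin(\mu,\nu)$ is weakly dense in $\cM(\mu,\nu)$, and $V_\eps(c)\to V_0(c)$ for all $c\in C_b(\R^d\times\R^d)$. If $(\mu,\nu)$ is also irreducible, then \eqref{eq:NW} holds and the optimizer of $V_\eps(c)$ has potentials for all $\eps>0$ and all bounded Borel~$c$.
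\end{theorem}

\begin{theorem}[No potentials]\label{thm:nopot}
There is an irreducible pair $(\mu,\nu)$ on $[0,4]^2$ satisfying Assumption~\ref{ass:fin} with the following properties.
\begin{enumerate}[(a)]
\item There is a set of positive $\mu\otimes\nu$-measure that is null for every $\pi\in\Mfin(\mu,\nu)$. In particular, the martingale Schr\"odinger bridge has no potentials.
\item There is $c\in C_c^\infty(\R^2\times\R^2)$ with $\lim_{\eps\to0}V_\eps(c)>V_0(c)$.
\item Except for at most three points, which are null for $\mu$ and $\nu$, the support of $\mu$ lies in the interior of $\conv(\supp\nu)$.
\end{enumerate}
\end{theorem}

These marginals are atomic. The failure of convergence is caused neither by the atoms nor by the absence of potentials.

\begin{theorem}[Lavrentiev gap]\label{thm:gap}
There are $\mu,\nu$ on $\R^2$, with $C^\infty$ densities and all exponential moments, such that \eqref{eq:NW} holds and
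\[
\lim_{\eps\to0}V_\eps(c)=\inf_{\pi\in\Mfin(\mu,\nu)}\int c\,d\pi>V_0(c)
\]
for some $c\in C_c^\infty(\R^2\times\R^2)$. The optimizer of $V_\eps(c)$ has potentials for every $\eps>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=1$, every pair is stable and Theorem~\ref{thm:stable} yields (i) and~(ii). For $d\geq2$, the pair of Theorem~\ref{thm:nopot}, placed in $\R^2\times\{0\}\subseteq\R^d$, contradicts both.
\end{proof}

The last result shows that when potentials exist, they need not identify the bridge.

\begin{theorem}[Non-uniqueness]\label{thm:many}
Let $d\ge2$ and let $\nu$ be the standard Gaussian on $\R^d$. There is a measure $\mu$ such that $\Mfin(\mu,\nu)$ contains a continuum of distinct couplings with potentials.
\end{theorem}

\section{Proofs}\label{se:proofs}

For bounded $c$, exchanging two infima shows that under Assumption~\ref{ass:fin},
\begin{align}\label{eq:limit}
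\lim_{\eps\to0}V_\eps(c)=\inf_{\pi\in\Mfin(\mu,\nu)}\int c\,d\pi .
\end{align}
The following lemma similarly reduces the existence of potentials to a question about null sets. We do not regard it as new. Its first part is due to Csisz\'ar~\cite{Csiszar}, and its second part follows the algebraic approach of \cite{BGN,NWZ}.

\begin{lemma}\label{lem:gibbs}
Let $c:\R^d\times\R^d\to[0,\infty)$ be Borel and suppose that $F(\pi):=\int c\,d\pi+H(\pi)$ is finite for some $\pi\in\cM(\mu,\nu)$. Then $F$ has a unique minimizer $\pi^c\in\cM(\mu,\nu)$, and
\begin{align}\label{eq:csiszar}
F(\pi)\geq F(\pi^c)+H(\pi|\pi^c),\qquad \pi\in\cM(\mu,\nu).
\end{align}
In particular, $\pi\ll\pi^c$ whenever $F(\pi)<\infty$. If $\pi^c\sim\mu\otimes\nu$, its density is $e^{f(x)+g(y)-h(x)\cdot(y-x)-c(x,y)}$ for some Borel functions $f,g,h$.
\end{lemma}

\begin{proof}
Up to a constant, $F$ is the entropy relative to the probability measure proportional to $e^{-c}\,d(\mu\otimes\nu)$. The set $\cM(\mu,\nu)$ is convex and closed in total variation. Existence, uniqueness and~\eqref{eq:csiszar} are thus \cite[Theorems~2.1 and~2.2]{Csiszar}.

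Let $\pi^c\sim\mu\otimes\nu$ and write its density as $e^{k-c}$ with a finite Borel function~$k$. Restricting to the affine hull, we may assume that $\supp\nu$ affinely spans $\R^d$. For $\mathbf y=(y_0,\dots,y_{d+1})$, let $a_i(\mathbf y)$ be $(-1)^i$ times the determinant of the vectors $(1,y_j)$, $j\ne i$. Then $\sum_i a_i=0$ and $\sum_i a_iy_i=0$. Let $\phi(x,x',\mathbf y)$ be a bounded Borel function that vanishes unless all the numbers $|y_i|$, $|k(x,y_i)|$, $|k(x',y_i)|$, $c(x,y_i)$, $c(x',y_i)$ are at most a given constant. The signed measure
\[
\xi=\int\phi(x,x',\mathbf y)\sum_i a_i(\mathbf y)\big(\delta_{(x,y_i)}-\delta_{(x',y_i)}\big)\,\mu(dx)\mu(dx')\nu^{\otimes(d+2)}(d\mathbf y)
\]
has a bounded density with respect to $\mu\otimes\nu$ and is concentrated on a set where $k$ and $c$ are bounded. Its marginals vanish, and it annihilates $u(x)\cdot(y-x)$ for bounded~$u$. Hence $\pi^c+t\xi\in\cM(\mu,\nu)$ for small $|t|$, and differentiating $F$ at $t=0$ gives $\int k\,d\xi=0$. As $\phi$ was arbitrary,
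\[
\sum_i a_i(\mathbf y)\,[k(x,y_i)-k(x',y_i)]=0\quad\text{for a.e.\ }(x,x',\mathbf y).
\]
By Fubini's theorem we can fix $x'$ and affinely independent $y_1,\dots,y_{d+1}$ such that this holds for a.e.\ $(x,y_0)$. Now $a_0$ is a nonzero constant and the other $a_i$ are affine in $y_0$. Thus $k(x,y_0)-k(x',y_0)$ is a.e.\ equal to an affine function of $y_0$ whose coefficients are Borel in~$x$, which is the claim.
\end{proof}

The lemma applies to $V_\eps(c)$ for bounded $c$, after dividing by $\eps$ and adding a constant. It shows that the optimizer has potentials if and only if~\eqref{eq:NW} holds.

We begin with the positive result. Its basis is that an absolutely continuous martingale coupling can be replaced by one made of countably many blocks, each close to a product measure.

\begin{lemma}\label{lem:blocks}
Let $\pi\in\Mfin(\mu,\nu)$. There are countably many disjoint Borel sets $X_j$ of positive $\mu$-measure, covering $\mu$-almost all of $\R^d$, and Borel functions $\Phi_j:\R^d\to\R^d$ with finite range such that the following holds. Let $\nu_j=\pi(X_j\times\cdot)/\mu(X_j)$ and let $b_j$ be its barycenter. Then $|(x-b_j)\cdot\Phi_j|\le1/2$ for $x\in X_j$, and
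\[
\pi'_x(dy):=\big(1+(x-b_j)\cdot\Phi_j(y)\big)\,\nu_j(dy),\qquad x\in X_j,
\]
defines a coupling $\pi'\in\Mfin(\mu,\nu)$.
\end{lemma}

\begin{proof}
After discarding a null set, $\pi_x$ has barycenter $x$ and $x\mapsto\rho_x:=d\pi_x/d\nu$ is a Borel map into the separable space $L^1((1+|y|)\nu(dy))$. Let $r(x)$ be the dimension of the affine hull of $\supp\pi_x$.

Fix $x_0$. Let $A$ be the affine hull of $\supp\pi_{x_0}$, let $V=A-x_0$ and $r=r(x_0)$. Choose $r+1$ affinely independent points of $\supp\pi_{x_0}$, and neighborhoods of them in $A$ so small that any choice of one point from each is affinely independent. If $\|\rho_x-\rho_{x_0}\|$ is small, $\pi_x$ charges all these neighborhoods, so that the affine hull of $\supp\pi_x$ contains~$A$. This shows that $r(x)$ is a lower semicontinuous function of $\rho_x$, hence Borel. It also shows that for small $\delta>0$, the measure $\pi_x$ is concentrated on $A$ for all $x$ in
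\[
U:=\{x:\,r(x)=r,\ \|\rho_x-\rho_{x_0}\|<\delta\}.
\]

The vectors $\Cov_{\pi_{x_0}}(y,\1_B(y))$, with $B$ Borel, span $V$: if $v\in V$ is orthogonal to all of them, then $v\cdot y$ is $\pi_{x_0}$-a.s.\ constant and $v=0$. Hence there is a vector $\phi$ of $r$ indicator functions such that the $d\times r$ matrix $\Cov_{\pi_{x_0}}(y,\phi)$ has rank~$r$. Let $X\subseteq U$ be any Borel set with $\mu(X)>0$, let $\nu_X=\pi(X\times\cdot)/\mu(X)$ and let $b$ be its barycenter. The density of $\nu_X$ is within $\delta$ of $\rho_{x_0}$. For small $\delta$, the matrix $\Sigma=\Cov_{\nu_X}(y,\phi)$ therefore has rank $r$, hence range $V$, and its pseudoinverse $\Sigma^+$ is bounded uniformly in $X$ and $\delta$. Set $\Phi=(\Sigma^+)^\top(\phi-\int\phi\,d\nu_X)$, or $\Phi=0$ if $r=0$. For $x\in X$ we have $x-b\in V$ and $|x-b|\leq2\delta$. Thus $(1+(x-b)\cdot\Phi)\nu_X$ has mass one and barycenter $b+\Sigma\Sigma^+(x-b)=x$. Moreover, $|(x-b)\cdot\Phi|\le1/2$ if $\delta=\delta(x_0)$ is small enough.

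By separability, countably many of the sets $U$ cover. We make them disjoint and drop the null ones. Since $b_j$ is also the barycenter of $\mu(\cdot|X_j)$, the average of $\pi'_x$ over $X_j$ is $\nu_j$, and so $\pi'\in\cM(\mu,\nu)$. Finally, $H(\pi')\leq\log\frac32+\sum_j\mu(X_j)H(\nu_j|\nu)\le\log\frac32+H(\pi)$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Apply Lemma~\ref{lem:blocks} to the bridge $\pi^*$ and let $U_n=\bigcup_{j\le n}X_j$. Let $(X,Y)$ have the law $\pi'$ conditioned on $U_n\times\R^d$, and denote its marginals by $\mu_n,\nu_n$. Then $\mu_n\to\mu$ and $\nu_n\to\nu$ in $W_1$. Take a finite Borel partition of $\R^d$ on whose cells the $\Phi_j$, $j\le n$, are constant. Let $Z$ be the conditional expectation of $Y$ given the index $j$ with $X\in X_j$ and the cell containing~$Y$. We choose the partition so fine that $E|Y-Z|\le1/n$. Given the index and the cell, $X$ and $Y$ are independent. Hence $E[Z|X]=X$ and $E[Y|Z]=Z$. The law $\zeta_n$ of $Z$ is finitely supported, dominates $\mu_n$ in convex order, and converges to $\nu$ in $W_1$.

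Let $\pi\in\cM(\mu,\nu)$. By stability, there are $\kappa_n\in\cM(\mu_n,\zeta_n)$ converging weakly to $\pi$. Composing $\kappa_n$ with the conditional law of $Y$ given $Z$ yields $\pi_n\in\cM(\mu_n,\nu_n)$ with $\pi_n\to\pi$ weakly. As $\zeta_n$ is finitely supported, $\pi_n$ has a bounded density with respect to $\mu_n\otimes\nu_n$, hence with respect to $\mu\otimes\nu$. Therefore
\[
\mu(U_n)\,\pi_n+\pi'|_{U_n^c\times\R^d}
\]
belongs to $\Mfin(\mu,\nu)$, and it converges weakly to $\pi$. This proves density, and $V_\eps(c)\to V_0(c)$ follows from~\eqref{eq:limit}.

Now let $\bar\pi\in\cM(\mu,\nu)$ be equivalent to $\mu\otimes\nu$. Within $\Pi(\mu,\nu)$, weak convergence implies convergence on all Borel rectangles, as one sees by approximating indicators by continuous functions in $L^1(\mu)$ and $L^1(\nu)$. If $\nu(B)>0$, then $\bar\pi(X_j\times B)>0$. By density, some coupling with finite entropy charges $X_j\times B$, and then so does $\pi^*$ by Lemma~\ref{lem:gibbs}. Thus $\nu_j\sim\nu$ for all $j$, which means that $\pi'\sim\mu\otimes\nu$. This is~\eqref{eq:NW}, and Lemma~\ref{lem:gibbs} provides the potentials.
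\end{proof}

We turn to the counterexamples, starting with an outline.

\begin{remark}[Proof idea]\label{rk:idea}
We use a piecewise affine convex function $\psi$ whose cells $P_0,P_1,\dots$ form an infinite staircase in which any three consecutive cells meet at a point. The marginals are those of a martingale coupling $\pi^0$ that never leaves a cell and so has zero Jensen gap for $\psi$. As $\psi$ grows very fast, other martingale couplings can nevertheless cross between cells. To do so, they must differ from $\pi^0$ at all late steps of the staircase. At step $n$, the difference involves taking a small amount of mass at a particular point $A_n$ away from its original senders.

The point $A_n$ is, in effect, the corner $(0,0)$ of a quadrant. Its senders are $K$ points on a hyperbola $\{pq=\text{const}\}$ in that quadrant, at widely separated scales, and the same points are atoms of $\nu$. By Markov's inequality, a martingale in the quadrant started at $(p,q)$ mostly ends in $[0,p/\eta)\times[0,q/\eta)$. The only atoms in this box are the corner and the starting point. A sender that is denied the corner must therefore stay where it is. This reveals its identity and costs entropy $\log K$ per unit of mass. We can take $K$ so large that the cost is of order one, however little mass is involved. Summing over $n$, every coupling that crosses between cells has infinite entropy.
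\end{remark}

If $\mu$ is concentrated on a countable set and $x$ is an atom, we call $\pi(\{x\}\times\cdot)$ the \emph{row} of $\pi$ at~$x$. Suppose that the rows at $x$ and $x'$ are bounded below by measures $\sigma$ and $\sigma'$ of equal mass. To \emph{swap} $\sigma$ and $\sigma'$ is to move each of them to the other row. This preserves both marginals, and we say that it \emph{transfers} the vector $\int y\,d(\sigma-\sigma')$ from $x$ to~$x'$. A family of swaps preserves the martingale property if the transfers cancel at every row. Two rows \emph{overlap} if the convex hulls of their supports have a common interior point.

\begin{lemma}\label{lem:overlap}
Let $\mu$ be concentrated on a countable set. Let $\pi\in\cM(\mu,\nu)$ either satisfy $\pi'\ll\pi$ for all $\pi'\in\cM(\mu,\nu)$, or be the minimizer in Lemma~\ref{lem:gibbs} for a cost such that $c(x,\cdot)$ is locally bounded for each~$x$. Then overlapping rows of $\pi$ are equivalent measures.
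\end{lemma}

\begin{proof}
Let $z$ be a common interior point for the rows at $x\neq x'$, and let $\pi_x(B)>0$. Consider the probability measures with bounded support and bounded density with respect to $\pi_x$. Their barycenters form a convex set whose closure contains $\supp\pi_x$, and hence this set contains a neighborhood of~$z$. By mixing, one such measure $\sigma$ has barycenter $z$ and charges~$B$. Choose $\sigma'$ with barycenter $z$ in the same way for $\pi_{x'}$. Swapping small equal multiples of $\sigma$ and $\sigma'$ yields $\pi'\in\cM(\mu,\nu)$ with $\pi'_{x'}(B)>0$. In the second case, $F(\pi')<\infty$ because $\pi'-\pi$ has bounded density and is concentrated on a bounded subset of $\{x,x'\}\times\R^d$. In both cases $\pi'\ll\pi$, so that $\pi_{x'}(B)>0$. The claim follows by symmetry.
\end{proof}

Next, we define the staircase. For an integer $n$, let $e_n=(1,0)$ if $n$ is even and $e_n=(0,1)$ if $n$ is odd. Given increasing sequences $(t_n)$ and $(J_n)_{n\geq0}$ with $J_0=1$, set
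\begin{gather}\label{eq:stair}
\begin{gathered}
\lambda_n(y)=y\cdot e_n-t_n,\qquad \ell_0=0,\qquad \ell_{n+1}=\ell_n+J_n\lambda_n,\\
\psi_n=\max_{0\le k\le n}\ell_k,\qquad\psi=\sup_n\psi_n,\qquad P_n=\{\psi=\ell_n\}.
\end{gathered}
\end{gather}
The cells $P_n$ are convex and have disjoint interiors. Each atom $x$ of $\mu$ will lie in the interior of a cell, whose index we denote by $i(x)$. The Jensen gap of $\pi\in\cM(\mu,\nu)$ is
\[
\Gamma(\pi)=\int(\psi-\ell_{i(x)})(y)\,\pi(dx,dy)\in[0,\infty].
\]
Each cell $P_n$ will contain a distinguished atom $x_n$. Given vectors $(w_n)_{n\geq0}$ and $w_{-1}:=0$, we shall
\begin{align}\label{eq:cycle}
\text{transfer $w_n+w_{n-1}$ from $x_n$ to $x_{n+1}$, and $w_n$ from $x_{n+2}$ to $x_n$, for all $n\geq0$.}
\end{align}
These transfers cancel at every row, since they send each $w_n$ around the cycle $x_n,x_{n+1},x_{n+2},x_n$.

Theorems~\ref{thm:nopot} and~\ref{thm:gap} are proved together. For $n\ge-1$, take $t_n=4-2^{-n}$ for the former and $t_n=n+3$ for the latter. In both cases $t_{-1}=2$ and $t_0=3$. Let $t_\infty=\lim t_n$ and $O=(0,t_\infty)^2$. Locally on $O$, the function $\psi$ is a maximum of finitely many $\ell_n$, hence continuous. Put
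\[
\omega_n=\tfrac14\min\{1,t_{n+2}-t_n\},\qquad L_n=\sum_{0\le j<n}J_jt_j .
\]
For $n=1,2,\dots$, choose in this order an integer $K_n$, a number $\eta_n>0$ and a number $J_n$ such that
\begin{align}\label{eq:param}
K_n\geq nt_ne^{L_n},\qquad \eta_n\le\frac{2^{-n}}{t_n}\min\{\omega_{n-2},\omega_n\},\qquad J_n\geq2^nt_{n}L_n\eta_n^{-2K_n}.
\end{align}
Define $m_n=1/J_{n-1}$ and $\bar m_n=m_n/\omega_{n-1}$ for $n\ge1$, and $\bar m_0=1$. We have $J_n\omega_n\geq L_n$ for all $n\geq0$. For $n\ge1$, this and~\eqref{eq:param} give
\begin{align}\label{eq:conseq}
L_nm_n\le2t_{n-1},\qquad \frac{J_{n-1}}{J_n}\,t_{n-1}\le\omega_n,\qquad L_n\bar m_{n+1}\le\frac{2^{-n}}3 .
\end{align}

We now define the points of \emph{level} $n$. For $n\ge0$, let
\[
C_n=t_ne_n+(t_{n-1}+2\omega_{n-1})e_{n-1},\qquad C_n'=C_n+\omega_{n-1}e_{n-1}.
\]
For $n\geq1$, introduce the affine coordinates
\[
p_n=\frac{\ell_{n+1}-\ell_{n-1}}{J_n}=\lambda_n+\frac{J_{n-1}}{J_n}\lambda_{n-1},\qquad q_n(y)=y\cdot e_{n-1},
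\]
and write $[p,q]_n$ for the point where $p_n=p$ and $q_n=q$. With $\eta=\eta_n$ and $K=K_n$, let
\begin{gather*}
A_n=[0,\eta^{2K+2}]_n,\qquad B_n=[0,1+\eta^{2K+2}]_n,\qquad E_n=[\omega_n,\eta^{2K+2}]_n,\\
Z_{n,k}=[\eta^{2k},\eta^{2(K+1-k)}]_n,\qquad 1\le k\le K.
\end{gather*}
The point $Z_{n,k}$ is the barycenter of a unique probability measure $\kappa_{n,k}$ on $\{A_n,B_n,E_n\}$. All three weights are positive, and
\begin{align}\label{eq:kappa}
\kappa_{n,k}(\{B_n,E_n\})\le\eta_n^2+\eta_n^2/\omega_n\le2\eta_n\le1/2 .
\end{align}

Around each of these points $y$, we place a closed disc $D(y)$ centered at~$y$. For Theorem~\ref{thm:nopot}, all radii are zero. For Theorem~\ref{thm:gap}, they are positive but so small that the discs are disjoint and the following hold.
\begin{enumerate}[(G1)]
\item On the discs of $A_n,B_n,E_n,Z_{n,k}$, we have $t_n<y\cdot e_n<t_n+3\omega_n$ and $0<q_n<2$.
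\item On the discs of $C_n,C_n'$, both coordinates lie in $(2,t_\infty)$ and $\lambda_{n-1}>\omega_{n-1}$.
\item We have $q_n>1$ on $D(B_n)$ and $p_n>\omega_n/2$ on $D(E_n)$. On $D(Z_{n,k})$, both $p_n$ and $q_n$ exceed half their values at the center.
\end{enumerate}
This is possible because each disc is subject to finitely many strict inequalities that hold at its center. For (G1), use $y\cdot e_n=t_n+p_n+(J_{n-1}/J_n)(t_{n-1}-q_n)$ and~\eqref{eq:conseq}.

\begin{lemma}\label{lem:cells}
We have $0\le\psi_n-\ell_n\le L_n$ on $O$, and $\psi_n=\ell_n$ on $D(C_n)\cup D(C'_n)$. On the discs in~(G1),
\begin{align}\label{eq:local}
\psi_n=\ell_{n-1}\qquad\text{and}\qquad\psi=\psi_{n+1}=\ell_{n-1}+J_np_n^+ .
\end{align}
Moreover, $C_n,C_n'\in P_n\cap P_{n+1}$, while $A_n,B_n\in P_{n-1}\cap P_{n+1}$ and $E_n,Z_{n,k}\in P_{n+1}$.
\end{lemma}

\begin{proof}
On $O$ we have $\lambda_j\geq-t_j$, so that $\ell_n-\ell_k\geq-L_n$ for $k\le n$. This is the first claim. As $J_n\omega_n\ge L_n$, it implies
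\[
\psi_{n+1}=\ell_{n+1}\quad\text{on }O\cap\{\lambda_n\geq\omega_n\},\qquad n\ge0,
\]
and the second claim follows from (G2). On the discs in (G1) we have $\lambda_{n-2}>\omega_{n-2}$, so that $\psi_{n-1}=\ell_{n-1}$ (trivially so if $n=1$). We also have $\lambda_{n-1}<0$, and $\lambda_j<0$ for all $j\geq n+1$. This gives~\eqref{eq:local} and the location of $A_n,B_n,E_n,Z_{n,k}$. At $C_n$ and $C_n'$ we have $\lambda_n=0$ and $\lambda_j<0$ for $j>n$, so that $\psi=\ell_n=\ell_{n+1}$.
\end{proof}

For $n\geq0$, define
\[
R_n=\bar m_n(\delta_{C_n}+\delta_{C_n'})+\bar m_{n-1}(\delta_{C_{n-1}}+\delta_{C'_{n-1}})+m_{n+1}\delta_{B_{n+1}}+\frac{m_{n-1}}{K_{n-1}}\sum_k\delta_{Z_{n-1,k}},
\]
omitting the terms whose points are undefined. This measure is concentrated on $P_n$ and charges the affinely independent points $C_n,C_n',B_{n+1}$. Its barycenter $x_n$ therefore lies in the interior of $P_n$. Similarly, $Z_{n,k}$ lies in the interior of $P_{n+1}$. It differs from $x_{n+1}$, because at least half the mass of $R_{n+1}$ is in $\{q_n>1\}$. Set
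\begin{align}\label{eq:base}
\pi^0=\sum_{n\geq0}\delta_{x_n}\otimes R_n+\sum_{n\geq1}\frac{m_n}{K_n}\sum_{k=1}^{K_n}\delta_{Z_{n,k}}\otimes\kappa_{n,k}.
\end{align}
If the radii are positive, we \emph{smear} this measure, replacing each $\delta_y$ in the second variable by a fixed probability measure with smooth radial density and support $D(y)$. We keep the notation $\pi^0$ and let $\mu,\nu$ be its marginals. Thus $\pi^0$ is a martingale coupling, $i(x_n)=n$ and $i(Z_{n,k})=n+1$.

The discs of level $n$ have total $\nu$-mass at most $7\bar m_n$. By~\eqref{eq:conseq} and $L_{n+1}\geq J_n\geq K_n\geq e^{L_n}$, these masses decay faster than any exponential. Hence $\nu$, and by Jensen's inequality $\mu$, are finite measures with all exponential moments. Their common mass $T\geq1$ plays no role, so we divide by it only in the statements of the theorems and when computing entropies.

\begin{lemma}\label{lem:base}
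We have $H(\pi^0)<\infty$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ have law $\pi^0/T$. Define a label $N$ to be $X$ if $X\in\{x_0,x_1,\dots\}$, and otherwise the disc containing $Y$, which is one of $D(A_n),D(B_n),D(E_n)$. Given $N$, the variables $X$ and $Y$ are independent. Hence their mutual information $H(\pi^0)$ is at most the Shannon entropy of~$N$. The latter is finite, as there are at most four labels for each $n$ and their probabilities are $O(2^{-n})$.
\end{proof}

The next lemma constructs martingale couplings that cross between cells.

\begin{lemma}\label{lem:flux}
Let the radii be zero. For each $j\geq0$ there is $\pi^{(j)}\in\cM(\mu,\nu)$ such that $\pi^{(j)}\geq\pi^0/2$, the row at $x_{j+1}$ charges $B_{j+1}$, and the row at $x_{n+1}$ charges $A_n,B_n,E_n$ for all $n\geq1$. The pair $(\mu,\nu)$ is irreducible.
\end{lemma}

\begin{proof}
First, for all $n,k$, swap $\frac{m_n}{2K_n}\kappa_{n,k}$ from the row at $Z_{n,k}$ with $\frac{m_n}{2K_n}\delta_{Z_{n,k}}$ from the row at $x_{n+1}$. These swaps transfer the zero vector. The row at $x_{n+1}$ now charges $B_n$ and $E_n$, and by~\eqref{eq:kappa} it has mass at least $m_n/4$ at~$A_n$.

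Second, let $w_n=e_{n+1}/J_{n+1}-e_n/J_n$ for $n\geq j$ and $w_n=0$ for $n<j$. We implement~\eqref{eq:cycle}, multiplied by a small factor $\tau\in(0,1/4)$. For $n\geq j$, the definition of the coordinates gives
\[
w_n=m_{n+1}(A_{n+1}-B_{n+1}),
\]
so we swap mass $\tau m_{n+1}$ at $A_{n+1}$ from the row at $x_{n+2}$ with the same mass at $B_{n+1}$ from the row at $x_n$. For $n>j$,
\[
w_n+w_{n-1}=\frac{m_n-m_{n+2}}{\omega_{n-1}}\,(C_n-C_n'),
\]
so this transfer is a swap of mass at most $\tau\bar m_n$ at the points $C_n,C_n'$, where both rows involved have mass $\bar m_n$. It remains to transfer $\tau w_j$ from $x_j$ to $x_{j+1}$. Both $w_j$ and $B_{j+1}-C_j$ have a negative $e_j$-component, whereas $C_j'-C_j$ is orthogonal to~$e_j$. Hence
\[
w_j=\alpha(B_{j+1}-C_j)+\beta(C'_j-C_j)\qquad\text{with }\alpha>0,\ \beta\in\R .
\]
This takes two more swaps, the first of which moves mass $\tau\alpha$ at $B_{j+1}$ to the row at $x_{j+1}$. For small $\tau$, the resulting coupling $\pi^{(j)}$ has the stated properties.

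As the marginals are concentrated on countable sets, a countable convex combination yields $\pi\in\cM(\mu,\nu)$ with $\pi'\ll\pi$ for all $\pi'\in\cM(\mu,\nu)$. Its rows at $x_j$ and $x_{j+1}$ overlap, since both charge $C_j,C_j',B_{j+1}$. Its rows at $Z_{n,k}$ and $x_{n+1}$ overlap, since both charge $A_n,B_n,E_n$. By Lemma~\ref{lem:overlap}, all rows are equivalent to one another and hence to~$\nu$.
\end{proof}

Let $a>0$ be the mass that $\pi^{(0)}$ gives to $(x_1,B_1)$. For zero radii, Lemma~\ref{lem:cells} shows $\Gamma(\pi^0)=0$. As $\psi$ is continuous on $O$ and each disc is charged by finitely many rows of $\pi^0$, we may and do choose the positive radii so small that in both cases
\begin{align}\label{eq:smallgap}
\Gamma(\pi^0)\le\min\{1,a/2\}.
\end{align}
The following estimate is the heart of the paper.

\begin{lemma}\label{lem:hard}
If $\pi\in\cM(\mu,\nu)$ and $\Gamma(\pi)>\Gamma(\pi^0)$, then $H(\pi)=\infty$.
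\end{lemma}

\begin{proof}
Fix $0<u<\Gamma(\pi)-\Gamma(\pi^0)$. Let $N_n$ be the set of atoms $x$ of $\mu$ with $i(x)\le n$, and
\[
\Gamma_n(\pi)=\int_{N_n\times\R^2}(\psi_n-\ell_{i(x)})(y)\,\pi(dx,dy).
\]
By monotone convergence, $\Gamma_n(\pi)\uparrow\Gamma(\pi)$, and likewise for $\pi^0$.

\emph{Step 1.} We derive a conservation law. The integral of $(\psi_n-\ell_{i(x)\wedge n})(y)$ involves only finitely many affine functions. It equals $\int\psi_n\,d\nu-\int\ell_{i(x)\wedge n}(x)\,\mu(dx)$ under every martingale coupling. Let $\beta$ and $\beta^0$ be the second marginals of the restrictions of $\pi$ and $\pi^0$ to $N_n^c\times\R^2$. Then
\begin{align}\label{eq:conserve}
\Gamma_n(\pi)-\Gamma_n(\pi^0)=\int(\psi_n-\ell_n)\,d(\beta^0-\beta).
\end{align}
For $n\geq1$, let $\mathcal Z_n=\bigcup_kD(Z_{n,k})$ and $S_n=D(A_n)\cup\mathcal Z_n$. By~\eqref{eq:base}, the measure $\beta^0$ charges only discs of level at least $n$. By~\eqref{eq:kappa}, it gives mass at most $2\eta_nm_n$ to $D(B_n)\cup D(E_n)$. Lemma~\ref{lem:cells}, \eqref{eq:param} and~\eqref{eq:conseq} yield
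\[
\int_{S_n^c}(\psi_n-\ell_n)\,d\beta^0\le L_n\Big(2\eta_nm_n+7\sum_{j>n}\bar m_j\Big)\le2^{-n}+\frac{14}3\,2^{-n}\le6\cdot2^{-n}.
\]
On $S_n$ we have $\beta^0=\nu$, so that $\beta^0-\beta=\pi(N_n\times\cdot)$ there. Thus~\eqref{eq:conserve} implies
\begin{align}\label{eq:step1}
\Gamma_n(\pi)-\Gamma_n(\pi^0)\le L_n\,\pi(N_n\times S_n)+6\cdot2^{-n}.
\end{align}
Since $\nu(S_n)\le2m_n$, it follows from \eqref{eq:conseq} and~\eqref{eq:smallgap} that $\Gamma_n(\pi)\le1+4t_{n-1}+3\le6t_{n-1}$. We use this at the next level:
\begin{align}\label{eq:apriori}
\Gamma_{n+1}(\pi)\le6t_n .
\end{align}

\emph{Step 2.} We show that the rows in $N_n$ take mass from $D(A_n)$. For $x\in N_n$, the identities~\eqref{eq:local} and (G3) give $\psi_{n+1}-\ell_{i(x)}\geq\psi_{n+1}-\psi_n\geq J_n\eta_n^{2K_n}/2$ on $\mathcal Z_n$. Hence, by \eqref{eq:apriori} and~\eqref{eq:param},
\[
L_n\,\pi(N_n\times\mathcal Z_n)\le\frac{12t_nL_n}{J_n\eta_n^{2K_n}}\le12\cdot2^{-n}.
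\]
In view of~\eqref{eq:step1}, we obtain $\pi(N_n\times D(A_n))\geq u/L_n$ for all large~$n$. The set $G_n=\{Z_{n,1},\dots,Z_{n,K_n}\}$ is disjoint from $N_n$ and has $\mu$-mass $m_n$, whereas $\nu(D(A_n))\le m_n$. Therefore
\begin{align}\label{eq:denied}
\pi\big(G_n\times D(A_n)^c\big)\geq u/L_n\qquad\text{for all large }n.
\end{align}

\emph{Step 3.} We show that most of the mass in~\eqref{eq:denied} stays in its own disc. Fix $n\geq3$ and write $p,q,\eta,K$ for $p_n,q_n,\eta_n,K_n$. Let $(p^k,q^k)$ be the coordinates of $Z_{n,k}$ and
\[
Q_k=\{-\omega_{n-2}<p<p^k/\eta\}\cap\{q<q^k/\eta\}.
\]
We claim that $Q_k$ meets no disc other than $D(A_n)$ and $D(Z_{n,k})$. Note that $p,q<\eta$ on $Q_k$. By (G1) and (G2), we have $q>2$ on the discs of all $C_l,C_l'$, and on all discs whose level $l$ differs from $n$ in parity. Consider the remaining discs. If $l\geq n+2$, then $\lambda_n>4\omega_n$ and thus $p>3\omega_n$ by~\eqref{eq:conseq}. If $l\le n-2$, then $\lambda_{n-1}<0$ and thus $p<\lambda_n<t_l+3\omega_l-t_n\le-\omega_{n-2}$. For $l=n$, condition (G3) excludes $D(B_n)$ and $D(E_n)$. It also excludes $D(Z_{n,j})$ for $j\neq k$, since there $p>p^k/(2\eta^2)$ if $j<k$, and $q>q^k/(2\eta^2)$ if $j>k$. This proves the claim.

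The row of $\pi$ at $Z_{n,k}$ has mass $m_n/K$ and barycenter $Z_{n,k}$. Let $I_k$ be the integral of $p^-$ under this row, so that the integral of $p^+$ is $p^km_n/K+I_k$. We have $q\geq0$ $\nu$-a.e. Markov's inequality, applied to $q$, $p^+$ and $p^-$, gives
\[
\pi(\{Z_{n,k}\}\times Q_k^c)\le\frac{\eta m_n}K+\Big(\frac{\eta m_n}K+\frac{\eta I_k}{p^k}\Big)+\frac{I_k}{\omega_{n-2}}\le\frac{2\eta m_n}K+2\eta^{-2K}I_k .
\]
As $i(Z_{n,k})=n+1$ and $\psi_{n+1}-\ell_{n+1}\geq(\ell_{n-1}-\ell_{n+1})^+=J_np^-$, the bound~\eqref{eq:apriori} yields $\sum_kI_k\le6t_n/J_n$. By \eqref{eq:param} and~\eqref{eq:conseq},
\[
L_n\sum_k\pi(\{Z_{n,k}\}\times Q_k^c)\le2^{-n}+12\cdot2^{-n}.
\]
Together with \eqref{eq:denied} and the claim, this shows that the set
\[
\Delta_n:=\bigcup_k\{Z_{n,k}\}\times D(Z_{n,k})\qquad\text{satisfies}\qquad\pi(\Delta_n)\geq\frac u{2L_n}\quad\text{for all large }n.
\]

\emph{Step 4.} We have $(\mu\otimes\nu)(\Delta_n)=m_n^2/K_n\le m_n/K_n$. Hence for all $n$ beyond some $n_0$,
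\[
\frac{\pi(\Delta_n)/T}{(\mu\otimes\nu)(\Delta_n)/T^2}\geq\frac{uK_n}{2L_nm_n}\geq\frac{uK_n}{4t_n}\geq e^{L_n}.
\]
The sets $\Delta_n$, $n\geq n_0$, and the complement of their union form a partition. The data processing inequality and $z\log z\geq-1$ give
\[
H(\pi)\geq-1+\sum_{n\geq n_0}\frac{\pi(\Delta_n)}T\,L_n\geq-1+\sum_{n\geq n_0}\frac u{2T}=\infty.\qedhere
\]
\end{proof}

Let $W=\{y:\,y\cdot e_0<2\}$, an open set containing $D(B_1)$. On $W$ we have $\psi-\ell_1\geq\ell_0-\ell_1>1$. Lemma~\ref{lem:hard} therefore implies
\begin{align}\label{eq:final}
\pi(\{x_1\}\times W)\le\Gamma(\pi^0)\le a/2\qquad\text{for all }\pi\in\Mfin(\mu,\nu).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:nopot}]
Take $t_n=4-2^{-n}$ and zero radii. The pair satisfies Assumption~\ref{ass:fin} by Lemma~\ref{lem:base} and is irreducible by Lemma~\ref{lem:flux}. Since $\Gamma(\pi^0)=0$, the bound~\eqref{eq:final} proves (a) for the set $\{x_1\}\times W$, which contains the atom $(x_1,B_1)$ of $\mu\otimes\nu$.

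Let $\chi,\chi'$ be smooth functions with values in $[0,1]$, compactly supported in the interior of $P_1$ and in $W$, respectively, with $\chi(x_1)=\chi'(B_1)=1$. Let $c(x,y)=-\chi(x)\chi'(y)$. The only atom of $\mu$ in the interior of $P_1$ is $x_1$. Thus $\int c\,d\pi=0$ on $\Mfin(\mu,\nu)$, whereas $\int c\,d\pi^{(0)}\le-a$. Now (b) follows from~\eqref{eq:limit}.

Every atom of $\mu$ is an interior point of the convex hull of the support of its row in $\pi^0$. The points $Z_{n,k}$ accumulate only at $(4,0)$ and $(0,4)$. Since $m_n/\bar m_n=\omega_{n-1}\to0$ and $C_n,C'_n\to(4,4)$, we have $x_n\to(4,4)$. These three points lie outside $O$, so they carry no mass. This proves~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $t_n=n+3$ and positive radii. The discs are locally finite, so $\nu$ has a smooth density. The rows of $\pi^0$ at $x_n$ and $x_{n+1}$ overlap at $C_n$, and the rows at $Z_{n,k}$ and $x_{n+1}$ overlap at $Z_{n,k}$. The bridge $\pi^*$ of $(\mu,\nu)$ satisfies $\pi^0\ll\pi^*$, so the same holds for its rows. By Lemma~\ref{lem:overlap}, $\pi^*\sim\mu\otimes\nu$. Moreover, smearing $\pi^{(0)}$ gives $\hat\pi\in\cM(\mu,\nu)$ with $\hat\pi\geq\pi^0/2$ and $\hat\pi(\{x_1\}\times D(B_1))=a$.

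It remains to smooth the first marginal. For an atom $x$ of $\mu$, the kernel $\pi^0_x$ has bounded support and an invertible covariance matrix $\Sigma_x$. Choose disjoint closed discs $U_x$, centered at $x$ and contained in the interior of $P_{i(x)}$, so small that
\[
\phi_{x'}(y):=(x'-x)\cdot\Sigma_x^{-1}(y-x)\quad\text{satisfies}\quad|\phi_{x'}|\le1/4\ \text{ on }\supp\pi_x^0,\qquad x'\in U_x.
\]
Let $\tilde\mu$ be obtained by spreading each atom $x$ over $U_x$ with a smooth radial density. The cells are locally finite, so $\tilde\mu$ has a smooth density. Any $\pi\in\cM(\mu,\nu)$ with $\pi\geq\pi^0/2$ can be lifted by setting
\[
\tilde\pi_{x'}=\pi_x+\phi_{x'}\pi^0_x,\qquad x'\in U_x .
\]
This is a probability measure with barycenter $x'$. It lies between $\pi_x/2$ and $3\pi_x/2$, and its average over $U_x$ is $\pi_x$. Hence $\tilde\pi\in\cM(\tilde\mu,\nu)$; in particular, $\tilde\mu$ has all exponential moments. The lift of $(\pi^*+\pi^0)/2$ shows that $(\tilde\mu,\nu)$ satisfies~\eqref{eq:NW}, and the claim about potentials follows from Lemma~\ref{lem:gibbs}.

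Define $c$ as in the preceding proof, now with $\chi=1$ on $U_{x_1}$ and $\chi'=1$ on $D(B_1)$. The lift of $\hat\pi$ has cost at most $-a$. Conversely, let $\tilde\pi\in\Mfin(\tilde\mu,\nu)$. Collapsing each $U_x$ to its center gives a martingale coupling $\pi$ of $(\mu,\nu)$, which has finite entropy by the data processing inequality. By~\eqref{eq:final}, $\int c\,d\tilde\pi\geq-\pi(\{x_1\}\times W)\geq-a/2$. In view of~\eqref{eq:limit}, the pair $(\tilde\mu/T,\nu/T)$ is as required.
\end{proof}

The last proof uses the staircase without the corners.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
It suffices to treat $d=2$, since further coordinates can be taken to be zero for $x$ and independent Gaussians for~$y$. Use~\eqref{eq:stair} on all of $\R^2$, with $t_n=n$ and $J_n=e^{n^3}$ for $n\geq0$. Then $\psi$ is finite and continuous.

\emph{Step 1.} We define $\mu$. On the square $\{|\lambda_n|<2,\,|\lambda_{n+1}|<2\}$ we have $\lambda_j>0$ for $j<n$ and $\lambda_j<0$ for $j>n+1$, so that $\psi=\max\{\ell_n,\ell_{n+1},\ell_{n+2}\}$. Let $z_n$ and $z_n'$ be the points where $(\lambda_n,\lambda_{n+1})$ equals $(0,-1)$ and $(-1,J_n/J_{n+1})$, respectively. The disc of radius $1/2$ around $z_n$ is bisected by the line $\{\ell_n=\ell_{n+1}\}$ into a part of $P_n$ and a part of $P_{n+1}$. The same holds at $z_n'$ for $P_n$ and $P_{n+2}$. In particular, $\nu(P_n)>0$. Let $x_n$ be the barycenter of $\nu|_{P_n}$ and
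\[
\mu=\sum_n\nu(P_n)\delta_{x_n},\qquad\pi^0=\sum_n\delta_{x_n}\otimes\nu|_{P_n}\in\cM(\mu,\nu).
\]
Clearly $\Gamma(\pi^0)=0$. As $P_n\subseteq\{\lambda_{n-1}\geq0\}$ for $n\geq1$, the measure $\mu$ has finite Shannon entropy. Hence all couplings have finite entropy.

\emph{Step 2.} We construct $\hat\pi\in\cM(\mu,\nu)$ such that $\Gamma(\hat\pi)<\infty$ and consecutive rows overlap. Let
\[
w_n=(1-2^{-2n-2})\frac{e_{n+1}}{J_{n+1}}-(1-2^{-2n-1})\frac{e_n}{J_n},\qquad n\geq0 .
\]
Consider one of the two transfers with index $n$ in~\eqref{eq:cycle}, say of a vector $v$ from $x_i$ to $x_j$. Direct calculation gives
\[
v\cdot\nabla(\ell_i-\ell_j)=\begin{cases}2^{-2n-1},&(i,j)=(n,n+1),\\2^{-2n-2},&(i,j)=(n+2,n).\end{cases}
\]
With $J_{-1}:=1$, we have $|v|\le4/J_{n-1}$ and $|\nabla(\ell_i-\ell_j)|\le2J_{n+1}$. The cosine $\alpha$ of the angle between these two vectors is therefore at least $2^{-2n-5}J_{n-1}/J_{n+1}$. Let $z$ be $z_n$ in the first case and $z'_n$ in the second. The open discs of radius $\alpha/4$ around $z+v/(4|v|)$ and $z-v/(4|v|)$ lie in $P_i$ and $P_j$, respectively. Swapping uniform measures of mass $2\tau|v|$ on them transfers $\tau v$ and adds $\tau v\cdot\nabla(\ell_i-\ell_j)$ to~$\Gamma$. The Lebesgue density of these measures is at most a constant times
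\[
\tau\,16^nJ_{n+1}^2/J_{n-1}^3=\tau\,e^{-n^3+O(n^2)},
\]
whereas the Gaussian density on the discs is at least $e^{-O(n^2)}$. The ratios are summable in $n$. For small $\tau>0$, all the swaps can thus be made simultaneously. They produce $\hat\pi\in\cM(\mu,\nu)$ with $\hat\pi\geq\pi^0/2$ and $\Gamma(\hat\pi)=\tau$. The row at $x_{n+1}$ charges a disc in $P_n$, so it overlaps the row at~$x_n$.

\emph{Step 3.} For $s>0$, apply Lemma~\ref{lem:gibbs} to the cost $c_s(x_n,y)=s(\psi-\ell_n)(y)$, and let $\pi^s$ be the minimizer of $F_s=s\Gamma+H$. Then $\hat\pi\ll\pi^s$, so that $\pi^s\sim\mu\otimes\nu$ by Lemma~\ref{lem:overlap}. Its density is therefore $e^{f(x)+g(y)-h(x)\cdot(y-x)-c_s(x,y)}$. The cost
\[
c_s(x_n,y)=s\psi(y)-s\ell_n(x_n)-s\nabla\ell_n\cdot(y-x_n)
\]
can be absorbed into $f,g,h$. Hence every $\pi^s$ has a density of the form~\eqref{eq:gibbs}.

Comparison with $\pi^0$ gives $\Gamma(\pi^s)\le H(\pi^0)/s$, and $\pi^s\sim\mu\otimes\nu$ gives $\Gamma(\pi^s)>0$. Thus $s\mapsto\pi^s$ is not constant. By~\eqref{eq:csiszar} and $F_{s'}(\pi^{s'})\le F_{s'}(\pi^s)$,
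\[
H(\pi^{s'}|\pi^s)\le F_s(\pi^{s'})-F_s(\pi^s)\le|s-s'|\,\big(\Gamma(\pi^s)+\Gamma(\pi^{s'})\big).
\]
By Pinsker's inequality, $s\mapsto\pi^s$ is continuous in total variation. A nonconstant continuous path in a metric space takes a continuum of values.
\end{proof}

\section{Closing Remarks}\label{se:closing}

The last proof also shows that entropy minimization does not repair the instability of martingale transport in $d\geq2$.

\begin{remark}
Restrict $\pi^s$ to $\{x_0,\dots,x_n\}\times\R^2$. Replacing this restriction by another martingale measure with the same marginals does not change $\Gamma$, since only finitely many $\ell_k$ are involved. As $\pi^s$ minimizes $s\Gamma+H$, the normalized restriction is the martingale Schr\"odinger bridge between its own marginals. Letting $n\to\infty$, we see that every $\pi^s$ is a limit of bridges whose marginals converge to $(\mu,\nu)$ in total variation and in $W_1$. At most one of these limits is the bridge of $(\mu,\nu)$.
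\end{remark}

Two questions are not addressed here. Theorem~\ref{thm:stable} yields measurable potentials and says nothing about their integrability, which is the concern of the support condition in~\cite{NW}. For the marginals of Theorem~\ref{thm:nopot}, we have shown that no martingale coupling with finite entropy has potentials, but we have not excluded one with infinite entropy.

\end{document}
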